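\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}

\title{On the cop number of graphs without even holes\\ or large complete bipartite induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cop number} of a connected graph is the least number of cops that can catch a robber moving along its edges. A graph is \emph{even-hole-free} if none of its induced cycles has even length. We prove that the cop number of even-hole-free graphs is bounded by an absolute constant; earlier results give a bound logarithmic in the number of vertices. More generally, the cop number is bounded on graphs that exclude $K_{s,s}$ as an induced minor (for any fixed $s$), which extends Andreae's theorem on graphs with an excluded minor. The strategy maintains an inclusion-wise minimal cover of the boundary of the robber's territory, and the private vertices of this cover yield the forbidden induced minor if the cover ever becomes large.
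\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A \emph{hole} is an induced cycle on four or more vertices, and it is \emph{even} if its number of vertices is even. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A graph $H$ is an \emph{induced minor} of $G$ if there are pairwise disjoint connected sets $X_v \subseteq V(G)$, $v \in V(H)$, such that for distinct $u,v$ some edge joins $X_u$ and $X_v$ if and only if $uv \in E(H)$. These sets are the \emph{branch sets}.

The game of \textsc{Cops and Robber}~\cite{AF,NW} is played on a connected graph $G$. The cops choose their vertices, and then the robber chooses his. In each round, first every cop and then the robber either stays put or moves to an adjacent vertex. Both sides see everything, and the cops win if one of them ever shares a vertex with the robber. The \emph{cop number} of $G$ is the least number of cops that have a winning strategy.

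A basic problem is to decide which graph classes have bounded cop number. Aigner and Fromme~\cite{AF} showed that three cops suffice on planar graphs, and Andreae~\cite{And86} proved that excluding any fixed minor bounds the cop number. Less is understood when the excluded structure is induced. String graphs have bounded cop number~\cite{GGJKK}. Joret, Kami\'nski, and Theis~\cite{JKT} proved that $F$-free graphs have bounded cop number exactly when every component of $F$ is a path, and that a bound on the length of holes also bounds the cop number. See~\cite{CNST,Clow,Siv} for sharper bounds in such classes.

Excluding odd holes does not help, because bipartite graphs have unbounded cop number~\cite{JKT}. The corresponding question for even holes, which we believe is due to Sivaraman, has to our knowledge remained open. Even-hole-free graphs contain arbitrarily large cliques and arbitrarily long holes, so neither~\cite{And86} nor~\cite{JKT} applies. Javadi and Momeni~\cite{JM} proved that two cops suffice if the graph is also claw-free. For the whole class, the best bound we are aware of is $\Oh(\log n)$ on $n$-vertex graphs. It follows by recursively occupying the boundedly many vertices that, by a theorem of Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl~\cite{CGHLS}, dominate a balanced separator.

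We settle the question for a larger class. A \emph{theta} consists of two non-adjacent vertices joined by three internally disjoint paths, with no other edges. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. In both graphs two of the three paths have lengths of equal parity, and their vertices induce an even hole. Hence even-hole-free graphs are (theta, prism)-free.

\begin{theorem}\label{thm:ehf}
There is a constant $c$ such that every connected (theta, prism)-free graph, and in particular every connected even-hole-free graph, has cop number at most $c$.
\end{theorem}

Theorem~\ref{thm:ehf} comes from a general statement about induced minors. An \emph{$s$-constellation} in $G$ consists of an independent set $S$ of size $s$ and $s$ pairwise anticomplete connected subsets of $V(G)\setminus S$, such that every vertex of $S$ has a neighbor in each of these subsets. The term is borrowed from Chudnovsky, Hajebi, and Spirkl~\cite{CHS}, who require the connected sets to be paths. Our main result is this:

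\begin{theorem}\label{thm:main}
For every graph $H$ and every integer $s \geq 1$ there is an integer $c(H,s)$ with the following property. If a connected graph has no $s$-constellation and does not contain $H$ as an induced minor, then its cop number is at most $c(H,s)$.
\end{theorem}

Two further consequences are immediate.

\begin{theorem}\label{thm:cor}
Fix a graph $H$ and an integer $s \geq 1$. The cop number is bounded on
\begin{enumerate}[(i)]
\item connected graphs that do not contain $K_{s,s}$ as an induced minor, and
\item connected $K_{1,s}$-free graphs that do not contain $H$ as an induced minor.
\end{enumerate}
\end{theorem}
\begin{proof}
The vertices and connected sets of an $s$-constellation are the branch sets of an induced minor $K_{s,s}$, so (i) is Theorem~\ref{thm:main} with $H=K_{s,s}$. One vertex of $S$ together with a neighbor in each of the $s$ connected sets induces $K_{1,s}$, and (ii) follows.
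\end{proof}

Since $K_t$ is a minor of $K_{t,t}$, part (i) contains Andreae's theorem, although with a much worse constant: our bounds involve Ramsey numbers. The assumption on $H$ in Theorem~\ref{thm:main} cannot be dropped, as cubic graphs have no $4$-constellation and have unbounded cop number~\cite{And84}. We do not know whether the assumption on constellations can be dropped, that is, whether excluding an arbitrary induced minor bounds the cop number.

The proof builds on an idea of Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}, who showed that separators in graphs without holes of length at least five are dominated by few vertices. In their Lemma~3.2 they take an inclusion-wise minimal dominating set, give each of its members a private neighbor in the separator, and join the private neighbors through a component that is attached to the whole separator. If the dominating set is large, two large cliques joined by a matching appear.

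We run this argument on the boundary of the robber's territory. When long holes are allowed, a single application gives no contradiction. So the cops guard the paths that join the private neighbors, these paths become a new member of the cover, and the argument is repeated in the smaller territory. The private neighbors collected along the way serve as switches, which can be turned on or off to produce any prescribed bipartite induced minor.

Two other ingredients are known. Guarding the neighborhood of a shortest path is due to Chiniforooshan~\cite{Chi}, following~\cite{AF}. Growing a minor model out of guarded shortest paths is due to Andreae~\cite{And86}; see also~\cite{AGGNT}. The new difficulty is that cops on a shortest path of the territory do not protect those neighbors of the path that lie outside the territory. This is where constellations enter.

\paragraph{Organization}
Section~\ref{sec:guard} fixes notation and describes what a small team of cops can guard. Theorem~\ref{thm:main} is proved in Section~\ref{sec:covers}, and Theorem~\ref{thm:ehf} is derived from it in Section~\ref{sec:theta}.

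\section{Shortest paths and blocks}\label{sec:guard}

For $X \subseteq V(G)$, let $G[X]$ be the subgraph induced by $X$. Let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N[X]=X\cup N(X)$. We identify a path with its vertex set when convenient. The Ramsey number $R_k(r)$ is the least $n$ such that every coloring of the pairs of an $n$-element set with $k$ colors has a monochromatic subset of size $r$.

Let $D \subseteq V(G)$. A team of cops \emph{guards} a set $\Gamma$ \emph{against a robber in $D$} if, whenever the robber has so far stayed in $D$ and his next move ends in $\Gamma$, a member of the team can catch him in the following round. That last move is allowed to leave $D$. For example, a cop standing on $z$ guards $N[\{z\}]$, whatever $D$ is. We include the short proof of the next lemma, since we need it for paths that are shortest only within $D$.

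\begin{lemma}[\cite{AF,Chi}]\label{lem:path}
Let $G$ be connected, let $D$ be a connected set, and let $P$ be a shortest path between two vertices in $G[D]$. Provided that the robber stays in $D$, five cops starting anywhere can, after finitely many rounds, guard $N[P]\cap D$ against a robber in $D$.
\end{lemma}
\begin{proof}
Let $P=p_0p_1\ldots p_m$. For $v \in D$ let $f(v)$ be the minimum of $m$ and the distance from $p_0$ to $v$ in $G[D]$. Then $f(p_i)=i$, and the values of $f$ at adjacent vertices of $D$ differ by at most one.

Index the cops by $\delta\in\{-2,\ldots,2\}$. When the robber is at $v$, the \emph{target} of cop $\delta$ is $p_i$, where $i$ is the element of $\{0,\ldots,m\}$ nearest to $f(v)+\delta$. A target moves by at most one step along $P$ in each round. Each cop walks to $p_0$ and then along $P$ towards $p_m$. He meets his target after finitely many rounds, and from then on he follows it.

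Suppose that all five cops are on their targets and the robber moves from $v\in D$ to $v' \in N[P]\cap D$. Let $p_i$ be equal or adjacent to $v'$. Then $|i-f(v)|\leq |i-f(v')|+|f(v')-f(v)|\leq 2$. So a cop stands on $p_i$, and he catches the robber.
\end{proof}

A \emph{block} is a triple $B=(D_B,C_B,Z_B)$, where
\begin{itemize}
\item the \emph{domain} $D_B$ is a connected set;
\item the \emph{core} $C_B\subseteq D_B$ is a connected set that is a union of shortest paths of $G[D_B]$; and
\item $Z_B \subseteq N(D_B)$ is a set of vertices, called \emph{pins}, each with a neighbor in $C_B$.
\end{itemize}
The set \emph{covered} by $B$ is
\[
\Gamma(B)=\bigl(N[C_B]\cap D_B\bigr)\cup N[Z_B].
\]
Thus a block covers all neighbors of its pins, whereas its core covers only vertices of the domain. Placing one cop on each pin and applying Lemma~\ref{lem:path} to each path gives:

\begin{lemma}\label{lem:block}
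Let $G$ be connected, and let $B$ be a block with at most $k$ pins whose core is a union of at most $k$ shortest paths of $G[D_B]$. Provided that the robber stays in $D_B$, a team of $6k$ cops can, after finitely many rounds, guard $\Gamma(B)$ against a robber in $D_B$.
\end{lemma}

\section{Minimal covers and private vertices}\label{sec:covers}

This section contains the proof of Theorem~\ref{thm:main}. Fix a connected graph $G$. We first describe the strategy as a process that does not mention the cops.

A \emph{position} is a pair $(D,\BB)$, where $D$ is a connected set, called the \emph{territory}, and $\BB$ is a list of blocks such that
\begin{equation}\label{eq:inv}
N(D)\subseteq \bigcup_{B\in\BB}\Gamma(B) \qquad\text{and}\qquad D\subseteq D_B\setminus \Gamma(B) \ \text{ for every } B\in\BB.
\end{equation}
The \emph{initial position} has territory $V(G)$ and an empty list. A \emph{step} from a position $(D,\BB)$ proceeds as follows.
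\begin{enumerate}[(S1)]
\item Choose an inclusion-wise minimal sublist $\BB'$ of $\BB$ that covers $N(D)$.
\item For every $B\in \BB'$ choose a vertex $w_B\in N(D)$ that is covered by $B$ and by no other block of $\BB'$. Such a \emph{private} vertex exists by minimality.
\item Choose $x\in D$. For every $B \in \BB'$ take a shortest path of $G[D]$ from $x$ to some neighbor of $w_B$ in $D$, and let $C$ be the union of $\{x\}$ and these paths. Append the block $B^*=(D,C,\{w_B : B\in\BB'\})$ to $\BB'$.
\item Replace $D$ by the vertex set $D'$ of a component of $G[D\setminus\Gamma(B^*)]$. If there is no such component, the process ends.
\end{enumerate}
A vertex of $N(D')$ lies in $N(D)$ if it is outside $D$, and in $\Gamma(B^*)$ otherwise. Hence~\eqref{eq:inv} is preserved, and a step leads to a position. Moreover $|D'|<|D|$, since $x\notin D'$. A position is \emph{reachable} if it is obtained from the initial one by a sequence of steps.

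The heart of the proof is that the lists stay short.

\begin{theorem}\label{thm:short}
For every graph $H$ and every integer $s\geq 1$ there is an integer $q=q(H,s)$ such that, if $G$ has no $s$-constellation and does not contain $H$ as an induced minor, then the list of every reachable position has fewer than $q$ blocks.
\end{theorem}

We first record how the blocks of one list interact. Let $B_1,\ldots,B_m$ be the list of a reachable position, in the order of creation, and write $B_i=(D_i,C_i,Z_i)$. A block discarded in (S1) never returns. So for $i<j$ the block $B_i$ belonged to $\BB'$ in the step that created $B_j$. Let $w_{ij}\in Z_j$ be the private vertex chosen for $B_i$ in that step. The set $Z_j$ may also contain pins chosen for blocks that have since been discarded.

\begin{lemma}\label{lem:facts}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item If $i<j$, then $D_j$, and hence $C_j$, is anticomplete to $C_i\cup Z_i$.
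\item The sets $C_1,Z_1,\ldots,C_m,Z_m$ are pairwise disjoint.
\item If $i<j$, then $w_{ij}$ has a neighbor in $C_i\cup Z_i$.
\item For every $j$ the vertices $w_{1j},\ldots,w_{j-1,j}$ are distinct. If $i<j$, then no vertex of $Z_j\setminus\{w_{ij}\}$ has a neighbor in $Z_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i<j$. The set $D_j$ is the territory of a position whose list contains $B_i$. By~\eqref{eq:inv} we have $D_j\subseteq D_i\setminus\Gamma(B_i)$, so $D_j$ meets neither $N[C_i]$ nor $N[Z_i]$. This is (a).

Every vertex of $Z_j$ has a neighbor in $D_j$, so by (a) it does not lie in $C_i\cup Z_i$. Together with (a) and $Z_j\cap D_j=\emptyset$, this gives (b). Now (c) follows, because $w_{ij}$ lies in $\Gamma(B_i)\subseteq N[C_i\cup Z_i]$ but not in $C_i\cup Z_i$.

Finally, consider the step that created $B_j$. Each pin $w_B\in Z_j$ is covered by $B$ and by no other block of $\BB'$. In particular, distinct blocks receive distinct pins. If $w_B$ has a neighbor in $Z_i$, then it is covered by $B_i$, so $B=B_i$ and $w_B=w_{ij}$. This proves (d).
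\end{proof}

The edges that Lemma~\ref{lem:facts} does not control are those between a pin and an earlier core. We avoid them using Ramsey's theorem and the absence of constellations.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $F$ be obtained from $H$ by subdividing every edge once. Then $F$ is bipartite and has $H$ as an induced minor, so $G$ does not contain $F$ as an induced minor. Put
\[
r=\max\{|V(F)|,\,2s,\,3\},\qquad T=R_4(r),\qquad M=R_{r+1}(r),\qquad q=T+2^{2T^2}M.
\]
Suppose that the list of some reachable position has at least $q$ blocks, and use the notation above. References (a)--(d) are to Lemma~\ref{lem:facts}. By (a) the cores are pairwise anticomplete, and by (b) no pin lies in a core. Consequently:
\begin{equation}\label{eq:const}
\text{there are no $s$ pairwise non-adjacent pins and $s$ cores such that each pin has a neighbor in each core.}
\end{equation}
By (d) we also have:
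\begin{equation}\label{eq:indep}
\text{for every $i\leq T$, the pins $w_{ij}$ with $T<j\leq q$ are distinct and pairwise non-adjacent.}
\end{equation}
Indeed, if $T<j<j'$, then $w_{ij'}\neq w_{jj'}$, so $w_{ij'}$ has no neighbor in $Z_j$. Distinctness follows from (b).

For $i\leq T<j\leq q$, use (c) to choose a neighbor $u_{ij}\in C_i\cup Z_i$ of $w_{ij}$. The \emph{pattern} of $j$ records, for every pair $h<i\leq T$, which of the following four statements are true:
\begin{enumerate}[(P1)]
\item $u_{ij}$ has a neighbor in $Z_h$;
\item $u_{ij}$ has a neighbor in $C_h$;
\item $w_{ij}$ has a neighbor in $C_h$;
\item $w_{hj}$ has a neighbor in $C_i$.
\end{enumerate}
There are at most $2^{2T^2}$ patterns. So there is a set $J_0\subseteq\{T+1,\ldots,q\}$ of $M$ indices with a common pattern. By (a), if (P1) or (P2) holds, then $u_{ij}\notin C_i$, and hence $u_{ij}\in Z_i$.

\medskip
\noindent\textbf{Claim 1.} \emph{There is a set $I\subseteq\{1,\ldots,T\}$ of size $r$ such that (P1)--(P4) all fail for every pair $h<i$ in $I$ and every $j\in J_0$.}

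\medskip
Color the pair $h<i$ according to the common pattern. Use color $1$ if (P1) holds, color $2$ if (P2) holds but (P1) does not, color $3$ if only (P3) or (P4) holds, and color $4$ if none of them holds. Let $I$ be a monochromatic set of size $r$, and fix $j\in J_0$. We show that the color of $I$ is $4$.

If the pair $h<i$ has color $1$, then $u_{ij}\in Z_i$, and (d) gives $u_{ij}=w_{hi}$. For fixed $i$ this is possible for at most one $h$. As $r\geq 3$, the color of $I$ is not $1$.

Suppose that the color is $2$. Let $I^-$ and $I^+$ consist of the $s$ smallest and the $s$ largest elements of $I$; they are disjoint since $r\geq 2s$. For $i\in I^+$, the vertex $u_{ij}$ belongs to $Z_i$ and has a neighbor in $C_h$ for every $h\in I^-$. These $s$ pins are distinct by (b), and they are pairwise non-adjacent because (P1) fails within $I$. This contradicts~\eqref{eq:const}.

Suppose that the color is $3$. For $i \leq T$, let $E_i$ be the set of $h\in\{1,\ldots,T\}\setminus\{i\}$ such that $w_{ij}$ has a neighbor in $C_h$. This set is the same for all $j\in J_0$. Since $|J_0|\geq s$, statements~\eqref{eq:const} and~\eqref{eq:indep} imply $|E_i|\leq s-1$. For every two elements $h,i$ of $I$ we have $h\in E_i$ or $i\in E_h$. Therefore $\binom r2\leq r(s-1)$, that is, $r\leq 2s-1$, a contradiction. Claim~1 follows.

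\medskip
\noindent\textbf{Claim 2.} \emph{There is a set $J\subseteq J_0$ of size $r$ such that $w_{ij'}$ has no neighbor in $C_j$ whenever $i\in I$ and $j<j'$ are in $J$.}

\medskip
Color a pair $j<j'$ of $J_0$ by the least $i\in I$ for which $w_{ij'}$ has a neighbor in $C_j$, and by $0$ if there is no such $i$. This uses at most $r+1$ colors, so there is a monochromatic set $J$ of size $r$. Suppose that its color is some $i\in I$. Then the pins $w_{ij'}$ for the $s$ largest $j'\in J$ all have neighbors in the cores $C_j$ for the $s$ smallest $j\in J$. By~\eqref{eq:indep}, this contradicts~\eqref{eq:const}. So the color is $0$, and Claim~2 follows.

\medskip
Identify the two sides of $F$ with subsets of $I$ and of $J$, respectively. For vertices $i\in I$ and $j\in J$ of $F$ define
\[
X_i=C_i\cup\{u_{ij'} : j'\in J\},\qquad X_j=C_j\cup\{w_{hj} : hj\in E(F)\}.
\]
Every $X_\ell$ consists of the core $C_\ell$ and some pins from $Z_\ell$. Hence these sets are connected, and by (b) they are pairwise disjoint. We check the edges between them.
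\begin{itemize}
\item Let $h<i$ be in $I$. The set $C_i$ is anticomplete to $C_h\cup Z_h$ by (a), and so is every $u_{ij}$ with $j \in J$, because (P1) and (P2) fail. Thus $X_h$ and $X_i$ are anticomplete.
\item Let $j<j'$ be in $J$. The set $C_{j'}$ is anticomplete to $C_j\cup Z_j$ by (a). A pin $w_{ij'}$ with $i\in I$ has no neighbor in $Z_j$ by (d), and none in $C_j$ by Claim~2. Thus $X_j$ and $X_{j'}$ are anticomplete.
\item Let $i\in I$ and $j\in J$. The set $C_j$ is anticomplete to $X_i$ by (a). A pin $w_{hj}$ with $h\in I\setminus\{i\}$ has no neighbor in $Z_i$ by (d), and none in $C_i$ because (P3) and (P4) fail. On the other hand, $w_{ij}$ is adjacent to $u_{ij}\in X_i$. So an edge joins $X_i$ and $X_j$ exactly when $w_{ij}\in X_j$, that is, exactly when $ij\in E(F)$.
\end{itemize}
Hence $F$ is an induced minor of $G$, which is a contradiction.
\end{proof}

It remains to let the cops carry out the process.

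\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=q(H,s)$ be given by Theorem~\ref{thm:short}. We show that $6q^2$ cops win. Divide them into $q$ teams of $6q$ cops each. The play consists of phases. At the start of each phase the cops are to move, and there is a reachable position $(D,\BB)$ such that
\begin{itemize}
\item the robber is in $D$, and
\item every $B\in\BB$ has its own team, which guards $\Gamma(B)$ against a robber in $D_B$; the robber has not left $D_B$ since this team was assigned.
\end{itemize}
At the start of the game this holds for the initial position.

In a phase the cops perform (S1)--(S3) and release the teams of the discarded blocks. Since $|\BB'|<q$, some team is free. The new block $B^*$ has at most $q$ pins, and its core is a union of at most $q$ shortest paths of $G[D]$. The free team follows Lemma~\ref{lem:block} for $B^*$, while the teams of $\BB'$ continue to guard their sets.

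If the robber leaves $D$, then the first vertex he visits outside $D$ lies in $N(D)$, and hence in $\Gamma(B)$ for some $B\in\BB'$. Before this move he was in $D\subseteq D_B$, so the team of $B$ catches him. We may therefore assume that he stays in $D$. After finitely many rounds the new team guards $\Gamma(B^*)$. If the robber's next move ends in $\Gamma(B^*)$, he is caught. Otherwise he is in a component of $G[D\setminus\Gamma(B^*)]$. We take this component in (S4), and the next phase begins.

The territory shrinks in every phase, so the robber is caught within $|V(G)|$ phases.
\end{proof}

\section{Excluding thetas and prisms}\label{sec:theta}

To obtain Theorem~\ref{thm:ehf}, we verify that (theta, prism)-free graphs satisfy both assumptions of Theorem~\ref{thm:main}. The arguments are standard; see for instance~\cite{AAKST} for a version with walls. We give them for completeness.

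\begin{lemma}\label{lem:noconst}
A theta-free graph has no $3$-constellation.
\end{lemma}
\begin{proof}
Suppose there is one, and take two vertices of its independent set. For each of the three connected sets, join these two vertices by a shortest path with interior in that set. The three paths are induced, and their interiors are non-empty and pairwise anticomplete. So they induce a theta.
\end{proof}

A \emph{tripod} with \emph{feet} $x,y,z$ is a graph of one of two kinds. The first kind is a subdivision of $K_{1,3}$ with leaves $x,y,z$. The second kind consists of a triangle and three disjoint paths, each with at least one edge, that lead from the vertices of the triangle to $x$, $y$, and $z$.

\begin{lemma}\label{lem:tripod}
If $x,y,z$ are distinct vertices of degree one in a connected graph $K$, then $K$ has an induced tripod with feet $x,y,z$.
\end{lemma}
\begin{proof}
Let $P$ be an induced path from $x$ to $y$. It does not contain $z$. Let $Q$ be a shortest path from $z$ to $N(P)$, and let $v$ be its last vertex. Then $Q$ is induced and disjoint from $P$, and only $v$ has neighbors on $P$. These neighbors are internal vertices of $P$, as $x$ and $y$ have degree one. Let $p$ and $p'$ be the first and the last of them.

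If $p=p'$, then $P\cup Q$ induces a tripod of the first kind. Otherwise $v\neq z$. If $p$ and $p'$ are adjacent, then $P\cup Q$ induces a tripod of the second kind. If they are not, delete the vertices of $P$ strictly between them; what remains of $P\cup Q$ induces a tripod of the first kind with center $v$.
\end{proof}

\begin{lemma}\label{lem:K4}
Let $H_0$ be obtained from $K_4$ by subdividing every edge three times. A graph that contains $H_0$ as an induced minor has an induced theta or an induced prism.
\end{lemma}
\begin{proof}
Let $X_1,\ldots,X_4$ be the branch sets of the vertices of degree three. For each edge $ab$ of $K_4$, consider the union of the three branch sets of the vertices that subdivide $ab$. Within this union let $P_{ab}$ be a shortest path from $N(X_a)$ to $N(X_b)$. It is induced and has at least three vertices. Only its first vertex has a neighbor in $X_a$, and only its last vertex has a neighbor in $X_b$. The six paths are pairwise anticomplete, and $P_{ab}$ is anticomplete to $X_c$ for $c\notin\{a,b\}$.

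Choose an internal vertex $t_{ab}=t_{ba}$ of $P_{ab}$. Let $K_a$ be the subgraph induced by $X_a$ together with, for each $b\neq a$, the subpath of $P_{ab}$ from its end in $N(X_a)$ to $t_{ab}$. Then $K_a$ is connected, and the three vertices $t_{ab}$ have degree one in it. For $a\neq b$, the graphs $K_a$ and $K_b$ share only $t_{ab}$, and their remaining vertices form anticomplete sets.

By Lemma~\ref{lem:tripod}, each $K_a$ has an induced tripod $T_a$ with feet $t_{ab}$, $b\neq a$. Two of the four tripods are of the same kind, say $T_1$ and $T_2$. For $c\in\{3,4\}$ let $Q_c$ be an induced path of $T_c$ from $t_{1c}$ to $t_{2c}$. It avoids $t_{34}$, which has degree one in $T_c$. Hence the vertices of $T_1$, $T_2$, $Q_3$, and $Q_4$ induce a theta if the two tripods are of the first kind, and a prism if they are of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ehf}]
By Lemmas~\ref{lem:noconst} and~\ref{lem:K4}, a (theta, prism)-free graph has no $3$-constellation and does not contain $H_0$ as an induced minor. Theorem~\ref{thm:main} gives the result with $c=c(H_0,3)$.
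\end{proof}

\end{document}
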